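\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}

\title[Weak capacity and modulus: an elementary proof]{An elementary proof of the comparability of weak capacity and modulus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\qmod}{\operatorname{mod}_Q}
\newcommand{\qcap}{\operatorname{wcap}_Q}
\newcommand{\wcqcap}{\operatorname{wc-cap}_Q}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\begin{abstract}
Lindquist compared the $Q$-modulus on a compact, connected, Ahlfors $Q$-regular space, $Q>1$, with two weak-type capacities on a hyperbolic filling. We give short proofs of his comparability theorems. In the Loewner case, a counting lemma valid for all finite measures replaces the Poincar\'e inequality, the Keith--Zhong theorem, and the maximal theorem. One argument covers both open sets and continua.
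\end{abstract}

\maketitle

\section{Introduction}

The modulus of a path family detects only rectifiable paths, and a quasisymmetric change of metric can destroy all of these. Lindquist \cite{Li} introduced two quasisymmetrically invariant substitutes, the weak capacity and the weak covering capacity. His main results say when they agree with modulus up to multiplicative constants. The purpose of this paper is to prove these comparisons by elementary means.

Throughout, $Q>1$ and $(Z,d,\mu)$ is a compact, connected, Ahlfors $Q$-regular metric measure space. We fix a hyperbolic filling $X=(V,E)$ of $Z$. This is a graph whose vertices $v$ stand for balls $B_v\subseteq Z$ at the scales $s^{-n}$, where $s>1$. Its construction, and the meaning of a path in $X$ joining two subsets of $Z$, are recalled in Section \ref{Sec Fill}. A nonnegative function $f$ on a countable set is measured by
\begin{equation*}
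\norm{f}_{Q,\infty}^Q=\sup_{\lambda>0}\lambda^Q\,\#\{f>\lambda\}.
\end{equation*}

\begin{defn}
Let $A,B\subseteq Z$ be disjoint. A function $\tau\colon E\to[0,\infty]$ is admissible for $A$ and $B$ if its sum along every path in $X$ joining $A$ to $B$ is at least $1$. The weak capacity $\qcap(A,B)$ is the infimum of $\norm{\tau}_{Q,\infty}^Q$ over such $\tau$.
\end{defn}

Continua are always assumed to have more than one point. In \cite{Li}, the sets $A$ and $B$ are either disjoint continua or open sets at positive distance. Every open subset of $Z$ is a union of continua, by fact (F1) of Section \ref{Sec Prelim}. Hence the next two statements contain \cite[Theorems 1.2 and 1.3]{Li}.

\begin{thm}
\label{lower}
If $A,B\subseteq Z$ are disjoint and each is a union of continua, then
\begin{equation*}
\qmod(A,B)\leq C\qcap(A,B).
\end{equation*}
\end{thm}

\begin{thm}
\label{main}
Suppose in addition that $Z$ is a $Q$-Loewner space. Then for all such $A$ and $B$,
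\begin{equation*}
c\qmod(A,B)\leq\qcap(A,B)\leq C\qmod(A,B).
\end{equation*}
\end{thm}

The second capacity applies to arbitrary families of paths $\gamma\colon[0,1]\to Z$. A cover is a finite set $S\subseteq V$ whose balls cover $Z$. A sequence of covers $(S_n)$ is expanding if each vertex belongs to only finitely many of them. A projection of $\gamma$ onto $S$ consists of times $0=t_0<\dots<t_m=1$ and vertices $v_1,\dots,v_m\in S$ with $\gamma([t_{k-1},t_k])\subseteq B_{v_k}$. For $f\colon V\to[0,\infty]$, let $\ell_f(\gamma,S)$ be the infimum of $\sum_k f(v_k)$ over these projections.

\begin{defn}
A function $f\colon V\to[0,\infty]$ is admissible for a path family $\Gamma$ if $\liminf_n\ell_f(\gamma,S_n)\geq1$ for every $\gamma\in\Gamma$ and every expanding sequence $(S_n)$. The weak covering capacity $\wcqcap(\Gamma)$ is the infimum of $\norm{f}_{Q,\infty}^Q$ over such $f$.
\end{defn}

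The following is \cite[Theorem 1.6]{Li}. It does not require the Loewner condition.

\begin{thm}
\label{covering}
For every path family $\Gamma$ in $Z$,
\begin{equation*}
c\qmod(\Gamma)\leq\wcqcap(\Gamma)\leq C\qmod(\Gamma).
\end{equation*}
\end{thm}

The constants $c,C>0$ depend only on $Q$, on $s$, on the regularity constant of $\mu$ and, in Theorem \ref{main}, on the Loewner function. We call these the data. The last two are left implicit in the statements of \cite{Li}, but enter the proofs there as well.

The deepest of these estimates is the upper bound in Theorem \ref{main}. In \cite{Li} an admissible density $\rho$ is integrated to a potential, and the edge weights dominate the differences of its averages over balls. Their weak norm is estimated as in Bonk and Saksman \cite{BoS}. This takes the Poincar\'e inequality of Heinonen and Koskela \cite{HK}, its self-improvement by Keith and Zhong \cite{KZ} (reproved in \cite{EB,KLVZ}), a measurability theorem for the potential, and the maximal theorem. For continua, a further construction over infinitely many scales identifies the boundary limits of the averages.

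We use none of these steps. Put $d\nu=\rho^Q\,d\mu$. The Loewner condition joins two continua at the location and scale of $B_v$ by a path of $\rho$-length at most a constant times $\nu(U_v)^{1/Q}$, where $U_v$ is a fixed dilate of $B_v$. Chaining such paths gives an admissible weight. This weight can have too large a weak norm, because mass concentrated near one point is counted at many scales. The remedy is that the paths through a very small ball have small modulus. We may therefore delete from $U_v$ any one small ball we like. If much mass survives every such deletion, then $\nu$ branches at $v$, and Lemma \ref{counting} shows that this happens rarely enough to give exactly the weak-type bound.

Several ingredients come from earlier work. Localizing the Loewner condition by a ring estimate goes back to \cite{HK}. Chaining paths of small $\rho$-length is a technique of Bonk and Kleiner; see \cite[Section 8]{BK1} and \cite[Section 3]{BK2}. Lemma \ref{counting} is an analogue for measures of the fact that a tree has fewer branch points than leaves, and is related to the linear size bound for compressed net-trees \cite{HM}. For the lower bounds we keep the plan of \cite{Li}, including the choice of good levels from \cite{BoS}, but reduce all cases to one lemma. For the upper bound in Theorem \ref{covering} we use infima of $\rho$ where \cite{Li} uses averages, which removes the maximal function from the counting argument of \cite{BoS}. Such discretizations of a density are familiar from other comparisons of discrete and continuous modulus; compare \cite{Ty} and \cite[Appendix B]{Ha}. The invariance theorems of \cite{Li} are independent of the comparisons, and we neither use nor reprove them.

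Section \ref{Sec Prelim} lists the four textbook facts that we quote. Section \ref{Sec Fill} describes the filling and proves two lemmas about it. Theorems \ref{lower} and \ref{main} are proved in Section \ref{Sec cap}, and Theorem \ref{covering} in Section \ref{Sec cov}.

\section{Preliminaries}
\label{Sec Prelim}

Balls $B(z,r)$ are open. Ahlfors regularity means that $\mu$ is Borel regular and that, for some $K\geq1$,
\begin{equation*}
K^{-1}r^Q\leq\mu(B(z,r))\leq Kr^Q\qquad(z\in Z,\ 0<r\leq2\diam Z).
\end{equation*}
The symbols $\lesssim$ and $\simeq$ hide constants depending only on the data. Comparing volumes gives the packing bound: for $M\geq1$, a ball of radius $Mr$ contains $\lesssim M^Q$ points with mutual distances at least $r$. In particular, it is covered by $\lesssim M^Q$ balls of radius $r$.

The $\rho$-length of a rectifiable path $\gamma$ is the arclength integral $\int_\gamma\rho$. A Borel function $\rho\colon Z\to[0,\infty]$ is an admissible density for $\Gamma$ if every rectifiable path in $\Gamma$ has $\rho$-length at least $1$. The modulus $\qmod(\Gamma)$ is the infimum of $\int_Z\rho^Q\,d\mu$ over admissible densities. It is monotone and subadditive in $\Gamma$. We write $\qmod(A,B)$ when $\Gamma$ consists of all paths from $A$ to $B$. The space $Z$ is $Q$-Loewner if some decreasing function $\phi\colon(0,\infty)\to(0,\infty)$ satisfies
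\begin{equation*}
\qmod(F_1,F_2)\geq\phi\biggl(\frac{\dist(F_1,F_2)}{\min\{\diam F_1,\diam F_2\}}\biggr)
\end{equation*}
for all disjoint continua $F_1,F_2\subseteq Z$.

We use the following standard facts. None of them involves the Loewner condition.

\begin{itemize}
\item[(F1)] If $F$ is a continuum, $x\in F$, and $0<2\delta<\diam F$, then $x$ lies in a continuum $F'\subseteq F\cap\overline{B}(x,\delta)$ with $\diam F'\geq\delta$. This is the boundary bumping theorem \cite[Chapter V]{Na}.

\item[(F2)] If $0<2r<R$, the paths meeting both $B(x,r)$ and $Z\setminus B(x,R)$ have modulus $\lesssim(\log(R/r))^{1-Q}$. See \cite[Lemma 7.18]{He}.

\item[(F3)] If $\Gamma_1\subseteq\Gamma_2\subseteq\cdots$, then $\qmod(\bigcup_N\Gamma_N)=\lim_N\qmod(\Gamma_N)$. This is Ziemer's lemma, valid because $Q>1$. See \cite[Section 5.2]{HKST}.

\item[(F4)] Modulus can be computed using only lower semicontinuous densities with $\inf\rho>0$. To see this, apply the Vitali--Carath\'eodory theorem \cite[Section 4.2]{HKST} and add a small constant.
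\end{itemize}

Finally, if $\norm{f}_{Q,\infty}<\infty$, then by definition the $j$th largest value $f_j^*$ of $f$ satisfies
\begin{equation}
\label{rearr}
(f_j^*)^Q\leq\norm{f}_{Q,\infty}^Q/j.
\end{equation}

\section{Hyperbolic fillings}
\label{Sec Fill}

We use the construction of Bourdon and Pajot \cite{BP} in the form given in \cite{Li}. Scale $Z$ so that $\diam Z<1$. For each integer $n\geq0$, choose a maximal set $\{z_v:v\in V_n\}$ of points with mutual distances at least $s^{-n}$. Every point of $Z$ is then at distance less than $s^{-n}$ from one of them. A vertex $v\in V_n$ has level $n$, and we put
\begin{equation*}
r_v=s^{-n},\qquad B_v=B(z_v,2r_v).
\end{equation*}
Let $V$ be the disjoint union of the $V_n$. Distinct vertices are adjacent when their levels differ by at most $1$ and the closures of their balls meet.

We may assume that $\diam Z\geq s^{-1}$. Otherwise $V_0$ and $V_1$ are singletons, and deleting $V_0$ changes neither capacity. What remains is a filling of $(Z,sd,s^Q\mu)$, which has the same moduli and the same data, and we repeat this as often as needed. With this normalization, $\mu(B_v)\simeq r_v^Q$. By the packing bound, $X$ has bounded valence, the balls of any one level have bounded overlap, and $\#V_n\lesssim s^{nQ}$.

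A path in $X$ is a sequence $(v_i)$ in which consecutive vertices are adjacent. It converges nontangentially to $a\in Z$ if $r_{v_i}\to0$ and $d(a,z_{v_i})/r_{v_i}$ stays bounded. A path $(v_i)_{i\in\mathbb Z}$ joins $A$ to $B$ if it converges nontangentially to a point of $A$ as $i\to-\infty$ and to a point of $B$ as $i\to+\infty$. In sums along a path we count edges with multiplicity. Since loops can be erased, counting each edge once leads to the same capacity.

Both lower bounds for capacity will follow from the first lemma.

\begin{lemma}
\label{levels}
Let $f\colon V\to[0,\infty]$ have finite weak norm. If every rectifiable $\gamma\in\Gamma$ satisfies $\liminf_n\ell_f(\gamma,V_n)\geq1$, then $\qmod(\Gamma)\lesssim\norm{f}_{Q,\infty}^Q$.
\end{lemma}

\begin{proof}
Put $\rho_n=s^n\sum_{v\in V_n}f(v)\chi_{B_v}$. The levels $1,\dots,N$ contain $\lesssim s^{NQ}$ vertices. So bounded overlap, \eqref{rearr}, and the logarithmic growth of the harmonic series give
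\begin{equation*}
\sum_{n=1}^N\int_Z\rho_n^Q\,d\mu\lesssim\sum_{n=1}^N\sum_{v\in V_n}f(v)^Q\lesssim N\norm{f}_{Q,\infty}^Q.
\end{equation*}
Thus $\liminf_n\int_Z\rho_n^Q\,d\mu\lesssim\norm{f}_{Q,\infty}^Q$.

Let $\gamma\in\Gamma$ be rectifiable. It is not constant, because $\max_{V_n}f\to0$. For large $n$, cut $\gamma$ into subpaths with lengths in $[s^{-n}/2,s^{-n}]$. Each lies in some $B_v$ with $v\in V_n$, and then has $\rho_n$-length at least $f(v)/2$. Hence $\int_\gamma\rho_n\geq\ell_f(\gamma,V_n)/2$. It follows that the families
\begin{equation*}
\Gamma_N=\Bigl\{\gamma\in\Gamma\text{ rectifiable}:\int_\gamma3\rho_n\geq1\text{ for all }n\geq N\Bigr\}
\end{equation*}
increase to the set of all rectifiable paths in $\Gamma$. Each has modulus at most $3^Q\liminf_n\int_Z\rho_n^Q\,d\mu$, so (F3) finishes the proof.
\end{proof}

The second lemma is the key to Theorem \ref{main}. For a finite Borel measure $\nu$ on $Z$ and $L\geq2$, define
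\begin{equation}
\label{m def}
m_L(v)=\inf_{x\in Z}\nu\bigl(B(z_v,Lr_v)\setminus B(x,r_v/L)\bigr).
\end{equation}
This quantity is nondecreasing in $L$.

\begin{lemma}
\label{counting}
There is a constant $C$, depending only on $L$ and the data, such that for all $t>0$,
\begin{equation*}
\#\{v\in V:m_L(v)>t\}\leq C\nu(Z)/t.
\end{equation*}
\end{lemma}

\begin{proof}
Write $U_v=B(z_v,Lr_v)$ and $2U_v=B(z_v,2Lr_v)$. By the packing bound, $U_v$ is covered by $N$ balls of radius $r_v/(2L)$, with $N$ independent of $v$. If $m_L(v)>t$, then $\nu(U_v)>t$. So for the center $x$ of one of these balls, both sets
\begin{equation*}
U_v\cap B(x,r_v/(2L))\qquad\text{and}\qquad U_v\setminus B(x,r_v/L)
\end{equation*}
have $\nu$-measure greater than $t/N$. Call them the two pieces of $v$. The distance between them is at least $r_v/(2L)$.

Say that distinct vertices $v,w$ conflict if $2U_v$ meets $2U_w$ and $(8L^2)^{-1}\leq r_w/r_v\leq8L^2$. By the packing bound, each vertex conflicts with fewer than $D$ others, where $D$ depends only on $L$ and the data. Given a finite set $W\subseteq\{m_L>t\}$, we can therefore select $k\geq\#W/D$ of its vertices with no conflicts among them. List them as $v_1,\dots,v_k$ with $r_{v_1}\geq\dots\geq r_{v_k}$. They have the following property.
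\begin{itemize}
\item[$(*)$] If $i<j$ and $2U_{v_j}$ meets a piece of $v_i$, then $2U_{v_j}$ misses the other piece and is contained in $2U_{v_i}$.
\end{itemize}
Indeed, the absence of a conflict forces $\diam(2U_{v_j})\leq4Lr_{v_j}<r_{v_i}/(2L)$.

Start with an empty collection of sets. At step $j=1,\dots,k$, discard the members that meet $2U_{v_j}$ and then add the two pieces of $v_j$. The members remain pairwise disjoint. We claim that each step discards at most one member. Suppose that step $j$ discards two, added at steps $h\leq i<j$. By $(*)$, we have $h<i$ and $2U_{v_j}\subseteq2U_{v_i}$. But then the older member meets $2U_{v_i}$ and could not have survived step $i$.

We therefore end with at least $k$ disjoint sets of measure greater than $t/N$. Hence $\#W\leq Dk\leq DN\nu(Z)/t$.
\end{proof}

\section{Weak capacity}
\label{Sec cap}

To prove Theorem \ref{lower} we extend a projection of a path in $Z$ to an infinite path in $X$ at small extra cost. The next lemma is a version of \cite[Lemma 4.1]{Li} in which a distance function replaces the covering theorem.

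\begin{lemma}
\label{rays}
Let $f\colon V\to[0,\infty]$ have finite weak norm, and let $a$ be a point of a continuum $F$. For each large $n$ there is a path $(w_k)_{k\geq n}$ in $X$, with $w_k\in V_k$ and $a\in B_{w_n}$, that converges nontangentially to a point of $F$. These paths can be chosen so that $\sum_{k\geq n}f(w_k)\to0$ as $n\to\infty$.
\end{lemma}

\begin{proof}
Let $p=2Q$ and $\epsilon_n=\sum_{k\geq n}\sum_{v\in V_k}f(v)^p$. By \eqref{rearr}, $\epsilon_n\to0$. Call a vertex $v$ of level at least $n$ bad if $f(v)^p>8\epsilon_ns^nr_v$. Then
\begin{equation*}
\sum_{v\text{ bad}}4r_v\leq s^{-n}/2.
\end{equation*}
The function $d(a,\cdot)$ maps $B_v$ into an interval of length $4r_v$, and for large $n$ it takes every value in $[0,s^{-n})$ on $F$. So some point $a'\in F\cap B(a,s^{-n})$ lies in the ball of no bad vertex. For $k\geq n$, choose $w_k\in V_k$ with $d(a',z_{w_k})<s^{-k}$. These vertices form a path converging nontangentially to $a'$, we have $a\in B_{w_n}$, and
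\begin{equation*}
\sum_{k\geq n}f(w_k)\leq\sum_{k\geq n}(8\epsilon_ns^{n-k})^{1/p}\lesssim\epsilon_n^{1/p}.\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Let $\tau$ be admissible for $A$ and $B$, with finite weak norm. Let $f(v)$ be the maximum of $\tau$ over the edges at $v$. An edge has two endpoints, so $\norm{f}_{Q,\infty}^Q\leq2\norm{\tau}_{Q,\infty}^Q$.

Let $\gamma$ be a path in $Z$ from $a\in A$ to $b\in B$. Apply Lemma \ref{rays} to a continuum in $A$ containing $a$ and to a continuum in $B$ containing $b$. Between the two resulting paths, insert the vertices of any projection of $\gamma$ onto $V_n$. Consecutive vertices of this sequence are equal or adjacent. After deleting immediate repetitions we have a path in $X$ joining $A$ to $B$. Bounding $\tau$ on each edge by $f$ at its initial vertex, we get
\begin{equation*}
1\leq\ell_f(\gamma,V_n)+o(1)\qquad(n\to\infty).
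\end{equation*}
Lemma \ref{levels} now gives $\qmod(A,B)\lesssim\norm{\tau}_{Q,\infty}^Q$.
\end{proof}

For the rest of this section $Z$ is $Q$-Loewner. Given $H\geq1$, we call a continuum or a path \emph{$H$-adapted} to a vertex $v$ if it meets $B(z_v,Hr_v)$ and has diameter at least $r_v/H$.

\begin{lemma}
\label{joining}
For each $H\geq1$ there are $L\geq2$ and $C>0$, depending only on $H$ and the data, with the following property. Let $\rho\in L^Q(Z)$ be a Borel function with $\inf\rho>0$, and define $m_L$ by \eqref{m def} with $d\nu=\rho^Q\,d\mu$. Then any two continua $F_1,F_2$ that are $H$-adapted to a vertex $v$ are joined by a rectifiable path $\gamma$ that is $9H$-adapted to $v$ and satisfies
\begin{equation*}
\int_\gamma\rho\leq C\,m_L(v)^{1/Q}.
\end{equation*}
The continua are allowed to intersect or coincide.
\end{lemma}

\begin{proof}
Put $r=r_v$ and $\delta=r/(9H)$, and pick $x_i\in F_i\cap B(z_v,Hr)$. If $d(x_1,x_2)<3\delta$, replace $x_2$ by a point of $F_2$ at distance exactly $3\delta$ from $x_1$. Such a point exists because $F_2$ is connected and $\diam F_2\geq9\delta$. In either case $3\delta\leq d(x_1,x_2)\leq2Hr$. By (F1), $x_i$ lies in a continuum $F_i'\subseteq F_i\cap\overline{B}(x_i,\delta)$ of diameter at least $\delta$. We have $\delta\leq\dist(F_1',F_2')\leq18H^2\delta$.

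Let $\Gamma$ be the family of rectifiable paths from $F_1'$ to $F_2'$, and put $c=\phi(18H^2)/3$. Then $\qmod(\Gamma)\geq3c$. Each path in $\Gamma$ starts in $B(z_v,2Hr)$ and has diameter at least $\delta$, so it is $9H$-adapted to $v$. Also,
\begin{equation*}
\lambda:=\inf_{\gamma\in\Gamma}\int_\gamma\rho\geq\delta\inf\rho>0.
\end{equation*}

Let $x\in Z$ and $R=B(z_v,Lr)\setminus B(x,r/L)$. A path in $\Gamma$ that is not contained in $R$ must do one of two things. Either it meets $B(z_v,2Hr)$ and the complement of $B(z_v,Lr)$, or it meets $B(x,r/L)$ and the complement of $B(x,\delta/3)$. The ratios of the radii are $L/(2H)$ and $L/(27H)$. By (F2) we can fix $L$, depending only on $H$ and the data, so that each of these two families has modulus at most $c$. The paths of $\Gamma$ contained in $R$ then have modulus at least $c$. For $0<t<\lambda$ the density $\rho\chi_R/t$ is admissible for them, and so $c\lambda^Q\leq\nu(R)$.

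Since $x$ was arbitrary, $c\lambda^Q\leq m_L(v)$. Any $\gamma\in\Gamma$ with $\rho$-length at most $2\lambda$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{lower}, only the upper bound remains, and we may assume $\qmod(A,B)<\infty$. Let $\rho\in L^Q(Z)$ be an admissible density for the paths from $A$ to $B$, with $\inf\rho>0$. Put $d\nu=\rho^Q\,d\mu$. By (F4), it suffices to find an admissible $\tau$ with $\norm{\tau}_{Q,\infty}^Q\lesssim\nu(Z)$.

The continuum $Z$ is $s$-adapted to every vertex $v$. So Lemma \ref{joining}, with $F_1=F_2=Z$, gives a path $\alpha_v$ that is $9s$-adapted to $v$. If $e$ is an edge with endpoints $v$ and $w$, then $r_v/s\leq r_w\leq sr_v$ and $d(z_v,z_w)\leq4sr_v$. Hence both $\alpha_v$ and $\alpha_w$ are $13s^2$-adapted to $v$, and the lemma gives a path $\beta_e$ joining them. Define
\begin{equation*}
\tau(e)=\int_{\alpha_v}\rho+\int_{\beta_e}\rho+\int_{\alpha_w}\rho.
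\end{equation*}
Let $L$ be the larger of the two values provided by the lemma for $H=s$ and $H=13s^2$. Then $\tau(e)^Q\lesssim\max\{m_L(v),m_L(w)\}$. Lemma \ref{counting} and bounded valence give $\norm{\tau}_{Q,\infty}^Q\lesssim\nu(Z)$.

To check admissibility, let $(v_i)_{i\in\mathbb Z}$ be a path in $X$ with nontangential limits $a\in A$ and $b\in B$. Let $e_i$ be the edge from $v_i$ to $v_{i+1}$. Choose a continuum $F$ with $a\in F\subseteq A$. By nontangential convergence, there is an $H'$ such that $F$ and $\alpha_{v_{-n}}$ are $H'$-adapted to $v_{-n}$ for all $n\geq0$. Lemma \ref{joining} joins them by a path of $\rho$-length at most
\begin{equation*}
C'\nu\bigl(B(z_{v_{-n}},L'r_{v_{-n}})\bigr)^{1/Q},
\end{equation*}
where $C'$ and $L'$ do not depend on $n$. This tends to $0$, since the balls shrink to $a$ and $\nu(\{a\})=0$. In the same way, $\alpha_{v_n}$ is joined to $B$ by a path whose $\rho$-length tends to $0$.

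Place $\beta_{e_{-n}},\dots,\beta_{e_{n-1}}$ between these two paths, and connect consecutive endpoints along subpaths of $\alpha_{v_{-n}},\dots,\alpha_{v_n}$. The result is a rectifiable path from $A$ to $B$. As $\rho$ is admissible,
\begin{equation*}
1\leq\sum_{i=-n}^{n-1}\tau(e_i)+o(1).
\end{equation*}
Letting $n\to\infty$ shows that $\tau$ is admissible.
\end{proof}

\section{Weak covering capacity}
\label{Sec cov}

We now drop the Loewner assumption. The lower bound below uses only rectifiable paths, while the weight constructed for the upper bound handles all paths. So Theorem \ref{covering} holds whether or not admissibility is required on nonrectifiable paths.

\begin{proof}[Proof of Theorem \ref{covering}]
The sequence $(V_n)$ is expanding, so Lemma \ref{levels} gives $\qmod(\Gamma)\lesssim\wcqcap(\Gamma)$.

For the converse we may assume $\qmod(\Gamma)<\infty$. Let $\rho\in L^Q(Z)$ be an admissible density as in (F4), and define
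\begin{equation*}
f(v)=16\,r_v\inf_{B_v}\rho.
\end{equation*}
If $f(v)>\lambda$ and $z\in B_v$, then $r_v^{-1}<16\rho(z)/\lambda$. Using bounded overlap on each level and summing a geometric series, we find
\begin{equation*}
\#\{f>\lambda\}\lesssim\int_Z\sum_{f(v)>\lambda}r_v^{-Q}\chi_{B_v}\,d\mu\lesssim\lambda^{-Q}\int_Z\rho^Q\,d\mu.
\end{equation*}
Thus $\norm{f}_{Q,\infty}^Q\lesssim\int_Z\rho^Q\,d\mu$, and it suffices to show that $f$ is admissible.

Let $\gamma\in\Gamma$. There are a continuous function $g$ with $0<g\leq\rho$ and a partition $0=u_0<\dots<u_q=1$ such that
\begin{equation}
\label{polygon}
\sum_{j=1}^qc_jd_j>\frac12,\qquad\text{where }c_j=\min_{\gamma([u_{j-1},u_j])}g,\quad d_j=d(\gamma(u_{j-1}),\gamma(u_j)).
\end{equation}
Indeed, if $\gamma$ is not rectifiable, take the constant $g=\inf\rho$ and a sufficiently long inscribed polygon. If $\gamma$ is rectifiable, write $\rho$ as an increasing limit of positive continuous functions. One of them has $\int_\gamma g>1/2$, and the sums in \eqref{polygon} tend to $\int_\gamma g$ as the mesh tends to $0$.

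Choose $\delta>0$ so small that $\sum_jc_j(d_j-2\delta)\geq1/2$ and that, for each $j$, we have $g\geq c_j/2$ within distance $\delta$ of $\gamma([u_{j-1},u_j])$. Consider a projection of $\gamma$, with times $t_k$ and vertices $v_k$, whose balls have diameter at most $\delta$. Let $I_j$ be the set of $k$ with $[t_{k-1},t_k]\subseteq[u_{j-1},u_j]$. These intervals, together with at most two others, cover $[u_{j-1},u_j]$. Hence $\sum_{k\in I_j}\diam B_{v_k}\geq d_j-2\delta$. For $k\in I_j$ we also have $f(v_k)\geq2c_j\diam B_{v_k}$. The sets $I_j$ are disjoint, so
\begin{equation*}
\sum_kf(v_k)\geq2\sum_jc_j(d_j-2\delta)\geq1.
\end{equation*}
In an expanding sequence $(S_n)$, all balls of $S_n$ have diameter at most $\delta$ once $n$ is large. Therefore $\ell_f(\gamma,S_n)\geq1$ for large $n$, and $f$ is admissible.
\end{proof}

\end{document}
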